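# Local exchange coefficients in strongly interacting one-dimensional systems: force balance and the accuracy of the local density approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trapped one-dimensional gas with strong zero-range repulsion acts as a spin chain whose exchange coefficients are set by the trap. The local density approximation (LDA) to these coefficients has been tested numerically and found to fail in double wells. We show that each coefficient is exactly the mean force between two neighbouring particles. This identifies the points at which the LDA should be evaluated, and it gives an error bound for every particle number $N$ and barrier height. For a smooth single cloud the relative error vanishes uniformly along the chain, and in the bulk we find its leading term, of order $\ln N/N^2$. The same holds in symmetric double wells, except on the central bond for even $N$, whose tunnelling exponent we determine. We also bound the resulting error in quantum state transfer.

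## I. Introduction

Ultracold atoms in narrow waveguides form one-dimensional systems with a tunable interaction [1]. Bosons have been driven into the Tonks–Girardeau regime [2], and a few strongly repulsive fermions have been prepared as a Heisenberg spin chain [3].

At large coupling $g$ such a gas is described by a spin chain with couplings proportional to $\alpha_j/g$ [4,5]. Each local exchange coefficient $\alpha_j$ is an $(N-1)$-dimensional integral. Deuretzbacher *et al.* [5] proposed to replace it by its value in a uniform gas, using the Thomas–Fermi density midway between the mean positions of particles $j$ and $j+1$.

Marchukov *et al.* [6] tested this LDA for $N\le6$. They found good agreement in nearly harmonic wells, but slow convergence in a box, failure at high barriers with a marked odd–even effect, and large errors in state transfer. They asked how these findings scale with $N$, and called for an LDA with simpler input. Exact numerical methods have since reached $N\approx35$ [7], $60$ [8] and $120$ [9]. For the harmonic trap there are also an accurate ansatz [10] and closed LDA formulas [11]. To our knowledge, no error bound has been proved for the individual LDA coefficients in an inhomogeneous trap.

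In the present paper we prove such bounds for an LDA that uses only the Thomas–Fermi profile, and we find its leading correction. Section II derives the force balance on which the argument rests. Section III compares the exact and LDA coefficients. Section IV treats state transfer, and Sec. V gives a summary.

## II. Formalism

We set $\hbar=m=1$ and consider $N\ge2$ particles with

$$H=\sum_i\Big[-\tfrac12\partial_i^2+V(x_i)\Big]+g\sum_{i<k}\delta(x_i-x_k).\tag{1}$$

The potential is locally Lipschitz and consists of $q<\infty$ monotone pieces. The particles move either in a hard-wall box $[0,L]$ or on the line. On the line, $V\to\infty$ and $V'$ grows at most polynomially.

Let $\psi_k$ and $E_k$ be the real single-particle eigenstates and their energies. The determinant $\Psi=\det[\psi_k(x_i)]_{i,k\le N}$ has energy $E_0=\sum_{k\le N}E_k$ and density $\rho=\sum_{k\le N}\psi_k^2$. It is normalized on the sector $x_1<\dots<x_N$, and $\langle\cdot\rangle$ denotes the average with weight $\Psi^2$ on this sector. For $1\le j<N$ the exchange coefficients are [4,5]

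$$\alpha_j=\int_{x_1<\dots<x_j=x_{j+1}<\dots<x_N}(\partial_j\Psi)^2\,d^{N-1}x .\tag{2}$$

Our starting point is the exact force balance

$$\alpha_j=\alpha_0-\sum_{i\le j}\langle V'(x_i)\rangle .\tag{3}$$

Here $\alpha_0=\frac12\sum_{k\le N}\psi_k'(0)^2$ is the force from the left wall, and $\alpha_0=0$ on the line. To our recollection the harmonic case, $\langle x_j\rangle=\alpha_{j-1}-\alpha_j$, appears in Ref. [11].

To prove Eq. (3), put $U=\sum_iV(x_i)$ and $\mathbf e=(1,\dots,1,0,\dots,0)$ with $j$ ones. The Schrödinger equation gives the Rellich identity

$$\nabla\cdot\Big\{(\mathbf e\cdot\nabla\Psi)\nabla\Psi-\mathbf e\big[\tfrac12|\nabla\Psi|^2+(U-E_0)\Psi^2\big]\Big\}=-(\mathbf e\cdot\nabla U)\Psi^2 .$$

We integrate it over the sector. Since $\Psi=0$ on the boundary, the flux density is $\frac12(\mathbf e\cdot\boldsymbol\nu)|\nabla\Psi|^2$, where $\boldsymbol\nu$ is the outward normal. On the face $x_j=x_{j+1}$ we have $\mathbf e\cdot\boldsymbol\nu=1/\sqrt2$, $|\nabla\Psi|^2=2(\partial_j\Psi)^2$, and surface element $\sqrt2\,d^{N-1}x$. This face therefore contributes $\alpha_j$. The wall $x_1=0$ contributes $-\alpha_0$, and $\mathbf e\cdot\boldsymbol\nu=0$ on all other faces. This proves Eq. (3).

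Let $\mathcal N(x)$ be the number of particles to the left of $x$. The probabilities of the events $x_i<x$, $i\le j$, add up to $S_j(x)=\langle\min(\mathcal N(x),j)\rangle$. Hence

$$\alpha_j=\alpha_0-\int V'\,dS_j .\tag{4}$$

With $B_{kl}(x)=\int^x\psi_k\psi_l$, one has $\langle z^{\mathcal N(x)}\rangle=\det[1+(z-1)B(x)]_{k,l\le N}$. Thus $\mathcal N(x)$ is distributed as a sum of independent Bernoulli variables whose means $\lambda_1\ge\dots\ge\lambda_N$ are the eigenvalues of $B(x)$ [12].

We now define the LDA. Let

$$n(x)=\frac1\pi\sqrt{2(\mu-V(x))_+},\qquad N_{\rm TF}(x)=\int^x n ,$$

with $\mu$ fixed by $\int n=N$. We set

$$\alpha_j^{\rm LDA}=\frac{\pi^2}{3}\,n(\gamma_j)^3,\qquad N_{\rm TF}(\gamma_j)=j .\tag{5}$$

If $\gamma_j$ is not unique, every choice gives zero. This relation between index and position has been used for the harmonic trap [10,11]. Unlike the prescription of Refs. [5,6], it needs no many-body averages.

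The reason for this choice is that $(\pi^2n^3/3)'=-V'n$. So Eq. (5) satisfies Eq. (4) with $S_j$ replaced by $\min(N_{\rm TF},j)$ and $\alpha_0$ replaced by $\alpha_0^{\rm LDA}=\pi^2n(0)^3/3$ (zero on the line). Subtracting and integrating by parts gives

$$\alpha_j-\alpha_j^{\rm LDA}=\alpha_0-\alpha_0^{\rm LDA}+\int\big[S_j-\min(N_{\rm TF},j)\big]\,dV' .\tag{6}$$

The error of the LDA is therefore a question about counting particles.

## III. Comparison of exact and LDA coefficients

### A. Results

**Result 1 (arbitrary traps).** *In a box, let $V'$ have bounded variation, and put $\Gamma=\sup|V'|+\int|dV'|+N^2/L^3$. There is an absolute constant $C$ such that, for all $N$ and $j$,*

$$|\alpha_j-\alpha_j^{\rm LDA}|\le C\,q\,\Gamma\ln(L^3\Gamma).\tag{7}$$

This covers both double wells of Ref. [6] at every barrier height, including the cusp and the walls. For a fixed shape, $V=N^2v$, the coefficients are of order $N^3$ wherever $n$ is of order $N$, while the error is $O(N^2\ln N)$.

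The power $N^2$ cannot be lowered. In a flat box, Eq. (3) returns the known value $\alpha_j=\pi^2N(N+1)(2N+1)/(6L^3)$, so the relative error is $(3N+1)/[(N+1)(2N+1)]$. This reproduces the 47, 36, 29, 24 and 21 percent tabulated in Ref. [6]. It decays as $3/(2N)$, faster than the power $N^{-0.73}$ fitted there.

For sharper statements we work on the line with $V=v/h^2$ and $\mu=\varepsilon_F/h^2$, where $v$ and $\varepsilon_F$ are fixed. The condition $\int n=N$ then makes $h$ proportional to $1/N$. A fixed harmonic trap takes this form after a change of length unit. We assume that:

- $v$ is smooth, with bounded derivatives of each order $\ge2$;
- $v\ge cx^2-C$ for some $c>0$;
- $v'\ne0$ wherever $v=\varepsilon_F$.

We call $\{v\le\varepsilon_F\}$ the *cloud*, and any fixed compact subset of its interior the *bulk*. In this setting, constants may depend on $v$, $\varepsilon_F$ and the chosen bulk.

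**Result 2 (single cloud).** *If the cloud is one interval, then*

$$\max_j|\alpha_j-\alpha_j^{\rm LDA}|\le CN^{4/3}\ln^2N .\tag{8}$$

*For $\gamma_j$ in the bulk,*

$$\alpha_j=\frac{\pi^2}{3}n(\gamma_j)^3-\frac{V''(\gamma_j)}{4\pi^2n(\gamma_j)}\ln N+O\big(N\sqrt{\ln N}\big).\tag{9}$$

This includes double wells whose barrier lies below $\mu$. Since $n$ vanishes like a square root at the edges, $\alpha_j^{\rm LDA}\ge cN^2\min(j,N-j)$. The relative error is therefore $O(N^{-2/3}\ln^2N)$ on every bond. In the bulk it has exact order $\ln N/N^2$ wherever $v''\neq0$.

**Result 3 (split cloud).** *Let $v$ be even, with cloud $[-b,-a]\cup[a,b]$ and $0<a<b$. Then Eqs. (8) and (9) still hold, and the relative error is $O(N^{-2/3}\ln^2N)$ on all bonds $j\ne N/2$. At the barrier,*

$$\alpha_{(N\pm1)/2}=\tfrac12|V'(a)|\,\big[1+O(N^{-2/3}\ln^2N)\big]\qquad(N\text{ odd}),\tag{10}$$

$$\ln\alpha_{N/2}=-[2+o(1)]\int_{-a}^a\sqrt{2(V-\mu)}\,dx\qquad(N\text{ even}).\tag{11}$$

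Thus the LDA fails asymptotically on one bond for even $N$, and on none for odd $N$.

The harmonic trap $V=x^2/2$ illustrates Result 2. The exact central coefficients for $N=2,4,6$ are $0.797885$, $2.34651$ and $4.35712$ [5]. They give

$$4\pi^2n(0)\,(\alpha^{\rm LDA}_{N/2}-\alpha_{N/2})-\ln N=0.587,\quad0.545,\quad0.538,$$

so the logarithm in Eq. (9) is already visible for a few particles.

In this trap the positions are distributed as eigenvalues of the Gaussian unitary ensemble. The two largest have means $\sqrt{2N}\,[1-\frac12(t_i+o(1))N^{-2/3}]$, with $t_1\approx1.7711$ and $t_2\approx3.6754$ [13]. By Eq. (3), $\alpha_1$ equals the first of these means. Equation (5) gives the same expression with $\frac35(3\pi/2)^{2/3}\approx1.6865$ in place of $t_1$, so the power in Eq. (8) is optimal. With the prescription of Refs. [5,6], the ratio of approximate to exact $\alpha_1$ instead tends to $\frac2{3\pi}[(t_1+t_2)/2]^{3/2}\approx0.954$. That version of the LDA does not converge at the ends of the chain.

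### B. Arbitrary traps

Let $\ell$ be at least the total length of $\{V<\mu\}$. Put $D=\mu-\min V$ and $\Lambda=q\ln(D\ell^2)$, and note that $D\ell^2\ge\pi^2N^2/2$. We first show that, in a box or on the line, for every $x$,

$$\big\langle|\mathcal N(x)-N_{\rm TF}(x)|\big\rangle\le C\Lambda,\qquad \operatorname{Var}\mathcal N(x)\le C\Lambda .\tag{12}$$

All constants in this subsection are absolute.

*Counting levels.* For $E\le\mu$ put $p_E=\sqrt{2(E-V)_+}$. The number $Z_J(E)$ of Dirichlet levels below $E$ on an interval $J$ satisfies

$$\Big|Z_J(E)-\frac1\pi\int_Jp_E\Big|\le C\Lambda .\tag{13}$$

Indeed, by Sturm's theorem $Z_J$ counts the zeros of the solution $\psi$ at energy $E$ that obeys the left boundary condition. Each of the $O(q)$ components of $\{V\ge E\}$ contains at most one zero. On $\{V<E\}$ put $k=\max(p_E,1/\ell)$ and $\tan\theta=k\psi/\psi'$. Then

$$\theta'=k\cos^2\theta+\frac{p_E^2}{k}\sin^2\theta+\frac{k'}{k}\sin\theta\cos\theta .$$

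Hence $|\theta'-p_E|\le1/\ell+|k'|/(2k)$, which integrates to $O(\Lambda)$. The zeros of $\psi$ are the crossings of multiples of $\pi$ by $\theta$, and all these crossings are upward. This proves Eq. (13).

*Cutting the trap at $x$.* Compare the single-particle Hamiltonian with the one that has an extra hard wall at $x$. On the window $\mu-\ell^{-2}\le E\le\mu$, the integral $\int p_E$ varies by at most $\sqrt2$. By Eq. (13), the window contains $O(\Lambda)$ levels of the two operators. It therefore contains an energy $E_*$ at distance $d_*\ge c/(\Lambda\ell^2)$ from both spectra.

Let $P_*$ and $Q_*$ be the spectral projections below $E_*$, without and with the extra wall. The two resolvents differ by an operator of rank one. Its trace norm is therefore at most $2/\operatorname{dist}(z,\text{spectra})$. Integrating around the square with corners $E_*\pm iD$ and $E_*-2D\pm iD$ gives

$$\|P_*-Q_*\|_1\le C\ln(D/d_*)\le C\Lambda .$$

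Equation (13) also gives $\|P-P_*\|_1\le C\Lambda$, where $P$ projects on the $N$ occupied states.

Now compress $P$ and $Q_*$ to the left of $x$. The first has eigenvalues $\lambda_k$, padded with zeros. The second is a projection of rank $r=N_{\rm TF}(x)+O(\Lambda)$. Lidskii's inequality bounds the summed differences of ordered eigenvalues by the trace norm, so

$$\sum_{k\le r}(1-\lambda_k)+\sum_{k>r}\lambda_k\le C\Lambda .$$

In the Bernoulli representation, the left side bounds both $\langle|\mathcal N-r|\rangle$ and $\operatorname{Var}\mathcal N$. This proves Eq. (12).

*Proof of Result 1.* Take $\ell=L$ and $\min V=0$. Both $\mu$ and $E_N$ are at most $\max V+\pi^2N^2/(2L^2)\le CL\Gamma$. Hence $\Lambda\le Cq\ln(L^3\Gamma)$. By Eq. (12), the integral in Eq. (6) is $O(\Lambda\Gamma)$.

It remains to bound the wall term. The function $T=\sum_{k\le N}[\frac12\psi_k'^2+(E_k-V)\psi_k^2]$ satisfies $T(0)=\alpha_0$, $T'=-V'\rho$ and $\int T=2E_0-2\int V\rho$. Therefore

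$$L\alpha_0=2E_0+\int\big[(L-x)V'-2V\big]\rho\,dx .\tag{14}$$

The same identity holds for $\alpha_0^{\rm LDA}$, $n$ and $E_{\rm TF}=\int(\pi^2n^3/6+Vn)$. The bracket has total variation $O(L\Gamma)$. Integrating by parts and using Eq. (12), the two integrals differ by $O(L\Gamma\Lambda)$. Finally,

$$E_0=\int_0^\infty\big(N-Z_{[0,L]}(E)\big)_+dE,\qquad E_{\rm TF}=\int_0^\mu\Big(N-\frac1\pi\int p_E\Big)dE .$$

Below $\mu$ the integrands differ by $O(\Lambda)$. Above $\mu$ the first is $O(\Lambda)$ by monotonicity, and it vanishes beyond $E_N$. Thus $|E_0-E_{\rm TF}|\le CL\Gamma\Lambda$, and Eq. (7) follows. ∎

### C. A single cloud

Write $\gamma=\gamma_j$ and split the integral in Eq. (6) at $\gamma$. This gives exactly

$$h^2(\alpha_j-\alpha_j^{\rm LDA})=\int f\,(\rho-n)\,dx-R,\tag{15}$$

where $f(x)=[v'(\gamma)-v'(x)]\,1_{x<\gamma}$ and

$$R=\int_{x<\gamma}v''\,\langle(\mathcal N(x)-j)_+\rangle\,dx+\int_{x>\gamma}v''\,\langle(j-\mathcal N(x))_+\rangle\,dx .$$

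Trading a sum over ordered points for a sum up to a threshold is familiar from random matrix theory [14]. We show that the first term in Eq. (15) is small and that $R$ produces the logarithm.

*Semiclassical input.* Let $H_h=-\frac{h^2}2\partial^2+v$, with $\min v=0$ and levels $\varepsilon_k=h^2E_k$. Put $p=\sqrt{2(\varepsilon-v)_+}$, $I(\varepsilon)=\pi^{-1}\int p\,dx$ and $\omega=1/I'$. For levels in a small fixed window $|\varepsilon_k-\varepsilon_F|\le2\eta$ we use three standard WKB results [15].

(a) $I(\varepsilon_k)=h(k-\frac12)+O(h^2)$.

(b) In the allowed region, at a fixed distance from the turning points and with $\theta_k=h^{-1}\int^xp+\pi/4$,
$$\psi_k=\sqrt{\frac{2\omega}{\pi p}}\,\sin\theta_k+O(h),\qquad h\psi_k'=\sqrt{\frac{2\omega p}{\pi}}\,\cos\theta_k+O(h).$$

(c) $\psi_k^2\le C(|\varepsilon_k-v|+h^{2/3})^{-1/2}$, with an extra factor $e^{-cy/h^{2/3}}$ at distance $y$ outside the allowed region.

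We also use the semiclassical functional calculus [16].

(d) For smooth, compactly supported $\chi$, and every $K$,
$$\chi(H_h)(x,x)=\frac1{2\pi h}\int\chi\big(\tfrac12\xi^2+v(x)\big)\,d\xi+O\big(h(1+|x|)^{-K}\big).$$

These estimates, and those derived from them below, are uniform under small changes of $\varepsilon_F$.

*Averages of a function with a kink.* Let $\gamma$ lie in the cloud. Let $f$ be continuous, with $f(\gamma)=0$ and three bounded derivatives on each side of $\gamma$. We claim that

$$\int f(\rho-n)\,dx=\begin{cases}O(h^{2/3})&\text{uniformly in }\gamma,\\ O(h)&\text{for }\gamma\text{ in the bulk.}\end{cases}\tag{16}$$

Choose $\chi=1$ on $[0,\varepsilon_F-2\eta]$ and $\chi=0$ above $\varepsilon_F-\eta$. By (d), the part of $\int f\rho$ weighted by $\chi$ equals its classical value up to $O(h)$. The remaining part is $\sum_{k\le N}[1-\chi(\varepsilon_k)]\int f\psi_k^2$.

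Fix a level in this sum. Write $s=\varepsilon_k-v(x)$ and $s_0=\varepsilon_k-v(\gamma)$, and let $\bar f=(\omega/\pi)\int f\,dx/p$ be the average over the classical orbit. The Schrödinger equation implies $\frac{h^2}4(\psi_k^2)'''+2s(\psi_k^2)'-v'\psi_k^2=0$. Hence, for compactly supported $u$,

$$\int\psi_k^2\,(2su'-v'u)=-\frac{h^2}4\int\psi_k^2\,u''' .\tag{17}$$

In the allowed region, the equation $2su'-v'u=f-\bar f$ is solved by $u=p^{-1}\int^x(f-\bar f)\,dx/p$. By the definition of $\bar f$, this integral may start at either turning point. Near a turning point, with $s$ as coordinate, the solution reads

$$u(s)=\int_0^1G(s\tau^2)\,d\tau,\qquad G=(\bar f-f)/v' .$$

This formula continues the solution to $s<0$. We cut $u$ off at a fixed distance outside the allowed region. By (c), the cost is smaller than any power of $h$.

If $\gamma$ is far from the turning points, $u'''$ is a bounded function plus a delta function of bounded weight at $\gamma$. Otherwise, $G$ is a function with bounded third derivative plus bounded multiples of $s-s_0$ and $(s-s_0)^2$, both restricted to $t=s/s_0>1$. On $t>1$ these two pieces contribute to $u$

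$$s_0\big(\tfrac t3-1+\tfrac23t^{-1/2}\big)\quad\text{and}\quad s_0^2\big(\tfrac{t^2}5-\tfrac{2t}3+1-\tfrac8{15}t^{-1/2}\big),$$

and elsewhere they contribute zero. In all cases, then,

$$|u'''|\le C\big[\,|s_0|^{-1}\delta(x-\gamma)+(|s|+|s_0|)^{-2}\big].$$

Equation (17) and (c) now give

$$\Big|\int f\psi_k^2-\bar f\Big|\le Ch^2|s_0|^{-3/2}.\tag{18}$$

For the $O(h^{-1/3})$ levels with $|s_0|\le h^{2/3}$, the left side is also $O(h)$. To see this, write $f$ as a function with bounded third derivative plus multiples of $x-\gamma$ and $(x-\gamma)^2$ supported on the outer side of $\gamma$. The first part contributes $O(h^2)$ by Eq. (17). The other parts have classical averages $O(h)$, and quantum averages $O(h)$ by (c).

The levels have spacing of order $h$, so these errors sum to $O(h^{2/3})$. For $\gamma$ in the bulk we choose $\eta$ so small that $s_0\ge c$, and they sum to $O(h)$.

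Finally, regard $A=(1-\chi)\bar f$ as a function of $I$. In action–angle variables $\bar f=\int_0^1f(X(I,\varphi))\,d\varphi$ with $X$ smooth. So $A'$ is bounded and continuous, and $|A''|\le C(1+|s_0|^{-1/2})$ is integrable. By (a) and the midpoint rule,

$$\sum_{k\le N}A(I(\varepsilon_k))=h^{-1}\int_0^{hN}A\,dI+O(h).$$

The integral is the remaining part of $\int fn$, so Eq. (16) is proved.

Taking $f=(\gamma-x)_+$ in Eq. (16) gives $\int^\gamma(\langle\mathcal N\rangle-N_{\rm TF})=O(h)$ in the bulk. The average of $\langle\mathcal N\rangle-N_{\rm TF}$ over an interval of length $h$ is therefore $O(1)$. Since $\langle\mathcal N\rangle$ is monotone and $n=O(1/h)$,

$$\langle\mathcal N(x)\rangle=N_{\rm TF}(x)+O(1)\quad\text{in the bulk}.\tag{19}$$

*Number variance.* We need, uniformly in the bulk,

$$\operatorname{Var}\mathcal N(x)=\sigma^2+O(1),\qquad\sigma^2=\frac{\ln N}{2\pi^2}.\tag{20}$$

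This logarithmic law is known [17,18], and we include a short derivation of the form we use. Parseval's identity and the Schrödinger equation give

$$\operatorname{Var}\mathcal N=\sum_{k\le N<l}B_{kl}^2,\qquad B_{kl}=\frac{h^2(\psi_k'\psi_l-\psi_k\psi_l')}{2(\varepsilon_l-\varepsilon_k)} .$$

If both levels lie in the window, (a) and (b) give

$$B_{kl}=\frac{\sin(\theta_l-\theta_k)}{\pi(l-k)}+O(h).$$

The error terms contribute $O(1)$ to the variance. The constant part of $\sin^2$ contributes $\sigma^2+O(1)$. The increments $\theta_{l+1}-\theta_l=\omega\int^xdx/p+O(h)$ stay in $[c,\pi-c]$ and have bounded total variation. Summation by parts shows that the partial sums of $e^{2i\theta_l}$ are bounded. The oscillating part of $\sin^2$ therefore contributes $\sum_kO((N+1-k)^{-2})=O(1)$.

All other pairs have $\varepsilon_l-\varepsilon_k\ge\eta$. For $\lambda\ge1$, the Sobolev inequality on the spectral subspace below $\lambda$ gives

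$$\sum_{\varepsilon_k\le\lambda}\psi_k(x)^2\le C\lambda^{1/2}/h,\qquad\sum_{\varepsilon_k\le\lambda}h^2\psi_k'(x)^2\le C\lambda^{3/2}/h .$$

Summing over dyadic ranges of $\varepsilon_l$, these pairs contribute at most $C\sum_{\lambda=1,2,4,\dots}\lambda^{-1/2}=O(1)$. This proves Eq. (20).

*Proof of Result 2.* Here $\Lambda=O(\ln N)$. Let $K$ be a large constant. By Eq. (12) and Bernstein's inequality, the integrand of $R$ is $O(N^{-4})$ wherever $|N_{\rm TF}(x)-j|>K\ln N$.

At distance $y$ outside the cloud, the integrand is bounded by a constant times the mean number of particles beyond $x$. This is at most $CNe^{-cy/h^{2/3}}$, because $v-\varepsilon_k\ge ch^{2/3}$ for every occupied level once $y\ge h^{2/3}$. So distances $y>Kh^{2/3}\ln N$ are also negligible.

The remaining set has length $O(h^{2/3}\ln N)$, and on it the integrand is $O(\ln N)$ by Eq. (12). Thus $R=O(h^{2/3}\ln^2N)$. With Eqs. (15) and (16), this proves Eq. (8).

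For $\gamma$ in the bulk, only $|x-\gamma|\le Ch\ln N$ contributes. There, Eq. (19) gives $\langle\mathcal N(x)\rangle-j=n(\gamma)(x-\gamma)+O(1)$. We use the nonuniform Berry–Esseen bound [19]: for a centred sum of independent Bernoulli variables with variance $\varsigma^2$, the distribution function at $t$ differs from the Gaussian one by at most $C\varsigma^{-1}(1+|t|/\varsigma)^{-3}$.

Put $y=n(\gamma)|x-\gamma|$ and let $Z$ be a standard normal variable. Integrating the bound over $t$ and using Eq. (20), each average in $R$ equals

$$\mathbb E(\sigma Z-y)_++O\big((1+y/\sigma)^{-2}\big).$$

Now $\int_0^\infty\mathbb E(\sigma Z-y)_+\,dy=\sigma^2/4$, and both sides of $\gamma$ contribute. Hence

$$R=\frac{v''(\gamma)\,\sigma^2}{2n(\gamma)}+O(h\sigma).$$

Equations (15) and (16) then give Eq. (9). ∎

### D. Double wells

Let $M=\lfloor N/2\rfloor$. Choose a single-cloud potential $v_L$ that equals $v$ for $x\le0$ and exceeds $\varepsilon_F$ for $x\ge0$. Denote its action by $I$ and its $M$-particle coefficients, at the same $h$, by $\alpha_j^{(M)}$. We put $\alpha_M^{(M)}=0$, which agrees with Eq. (3) because the total mean force vanishes. Fix a small $\delta>0$, and let $\phi_k$ be the eigenfunctions of $v_L$, smoothly cut off to $x<-a+\delta$.

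*Decoupling.* The even and odd states of the double well solve the Neumann and Dirichlet problems on $x<0$. In these two problems and in that for $v_L$, all states below $\varepsilon_F+O(h)$ decay exponentially under the barrier. Once cut off, the eigenfunctions of each problem solve the other two up to $O(e^{-c/h})$. By the min–max principle the levels agree to that accuracy. By (a), the levels near $\varepsilon_F$ have gaps of order $h$. So the spans of the first $M-1$, $M$ and $M+1$ states also agree up to $O(e^{-c/h})$.

To this accuracy, $\Psi$ is the determinant of $\phi_1,\dots,\phi_M$ and their mirror images. For odd $N$ it also contains the even combination of $\phi_{M+1}$ and its mirror image. The two resulting terms have different particle numbers in the left well, so they do not interfere. Since Eq. (3) involves only $\Psi^2$, we obtain for $j\le M$

$$\alpha_j=O(e^{-c/h})+\begin{cases}\alpha_j^{(M)}&N\text{ even},\\[2pt] \frac12\big[\alpha_j^{(M)}+\alpha_j^{(M+1)}\big]&N\text{ odd}.\end{cases}\tag{21}$$

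The other bonds follow from $\alpha_{N-j}=\alpha_j$. For even $N$, Eqs. (8) and (9) are now immediate from Result 2.

*Odd $N$.* Result 2 reduces Eq. (21) to the average of the single-well LDA at $I=hM$ and $I=h(M+1)$. The double-well LDA is its value at $I=h(M+\frac12)$. To compare them, regard $Y=h^3\alpha_j^{\rm LDA}=p(\gamma_j)^3/(3\pi)$ as a function of the Fermi energy $\varepsilon$. With $\tau=\int^{\gamma_j}dx/p$ we have $d\gamma_j/d\varepsilon=-\tau/p(\gamma_j)$. Hence

$$\frac{dY}{d\varepsilon}=\frac1\pi\int^{\gamma_j}\frac{v'(\gamma_j)-v'(x)}{p(x)}\,dx,\qquad\Big|\frac{d^2Y}{d\varepsilon^2}\Big|\le\frac C{p(\gamma_j)} .$$

The second bound uses that, at fixed $\gamma_j$, the first expression equals $\bar f/\omega$ and so is Lipschitz in $\varepsilon$.

Moreover $p(\gamma_j)\ge c\min(hj,I-hj)^{1/3}$. The second difference of $Y$ with step $h/2$ is therefore $O(h^{5/3})$ in general and $O(h^2)$ in the bulk. These errors fit within Eqs. (8) and (9). The logarithmic term itself changes only by $O(\ln N)$.

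For either parity, the relative bound follows from $\alpha_j^{\rm LDA}\ge cN^2\min(j,|j-N/2|,N-j)$. For odd $N$ we have $\alpha_M^{\rm LDA}=\int_{\gamma_M}^{-a}V'n\,dx$, and this interval has length $O(h^{2/3})$ and holds half a particle. This gives Eq. (10).

Equation (21) also explains the failure at the barrier that Ref. [6] observed for odd $N$. The middle particle occupies either well with equal probability, so its mean position is zero. The prescription based on mean positions then evaluates $n$ under the barrier, where it vanishes.

*The central bond for even $N$.* We use well-localized orbitals, in the manner of Helffer and Sjöstrand [20]. Put $\kappa=\sqrt{2(v-\varepsilon_F)}$ and $d(x)=\int_{-a}^x\kappa$ on $[-a,a]$, and extend $d$ by constants. With $S=d(a)$ we have $d(x)+d(-x)=S$. We write $X\lesssim Y$ if $X\le C_\delta e^{r(\delta)/h}Y$, where $r(\delta)\to0$ as $\delta\to0$.

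The functions $L_k=P\phi_k$ and $R_k(x)=L_k(-x)$, $k\le M$, form a basis of the occupied space that is orthonormal up to $O(e^{-c/h})$. We claim that, for $x$ in any fixed bounded interval,

$$|L_k(x)|+|L_k'(x)|+\|L_k\|_{L^2(x,\infty)}\lesssim e^{-d(x)/h}.\tag{22}$$

To prove this, write $L_k$ as the integral of $w=(H_h-z)^{-1}\phi_k$ around a rectangle whose right side passes through $\varepsilon_F$. By (a), the contour stays at distance $\ge ch$ from the spectrum, so $w$ is locally bounded by a power of $1/h$. On $[-a+\delta,a-\delta]$ we have $h^2|w|''\ge\kappa^2|w|$. The maximum principle gives there, for small $h$,

$$|w(x)|\le h^{-C}e^{-(1-\delta)[d(x)-d(-a+\delta)]/h}+|w(a-\delta)|\,e^{-(1-\delta)[d(a-\delta)-d(x)]/h}.$$

The contour is also at distance $\ge ch$ from the Dirichlet spectrum on $(a-2\delta,\infty)$. On that half-line, $w$ is therefore bounded by $h^{-C}|w(a-2\delta)|$, both in norm and locally pointwise. At $x=a-2\delta$ the last term above can thus be absorbed into the left side, which gives $|w(a-2\delta)|\lesssim e^{-S/h}$. Equation (22) follows, with derivatives bounded through the differential equation.

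Now expand $\partial_M\Psi$ at $x_M=x_{M+1}=x$ along the two colliding particles. Up to a normalization $1+o(1)$, it is a sum over pairs of orbitals. Each term is the Wronskian $W$ of the pair at $x$, multiplied by the determinant of the other $N-2$ orbitals. In Eq. (2) this determinant is restricted to configurations with exactly $M-1$ particles to the left of $x$. There are three kinds of terms.

- A pair $L_kR_l$ contributes $\lesssim e^{-S/h}$ in norm, by Eq. (22).
- For a pair $L_kL_l$, the restricted determinant would vanish if every $R$ orbital were set to zero on $(-\infty,x)$. By Hadamard's inequality, this truncation changes the determinant in norm by at most the sum of the norms removed, which is $\lesssim e^{-d(-x)/h}$. The term is therefore $\lesssim e^{-[S+d(x)]/h}$.
- Likewise, a pair $R_kR_l$ contributes $\lesssim e^{-[S+d(-x)]/h}$.

Collisions outside a large fixed interval contribute $O(e^{-3S/h})$, by the decay of the eigenfunctions. Hence $\alpha_M\lesssim e^{-2S/h}$.

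For the lower bound, keep only $|x|\le h$. There the $LL$ and $RR$ terms are $\lesssim e^{-3S/(2h)}$. By the same truncation argument, so is the effect of dropping the restriction on the $LR$ terms. The unrestricted determinants are almost orthonormal, so the $LR$ sum has norm at least $[1-o(1)]\,|W(L_M,R_M)|$.

Let $\psi_e,\psi_o$ be the highest occupied doublet. Then $L_M$ and $R_M$ differ from $(\psi_e\pm\psi_o)/\sqrt2$ by occupied states of norm $O(e^{-c/h})$. On $|x|\le h$, all occupied eigenfunctions and their derivatives are at most $e^{-[S/2-o(1)]/h}$, again by the maximum principle. We may therefore replace $|W(L_M,R_M)|$, with error $e^{-[S+c-o(1)]/h}$, by

$$|W(\psi_e,\psi_o)|=\frac{2\Delta}{h^2}\Big|\int^x\psi_e\psi_o\Big|=[1+o(1)]\frac{\Delta}{h^2}.$$

Here $\Delta=e^{-[S+o(1)]/h}$ is the standard tunnel splitting of the doublet [15]. Thus $\alpha_M\ge e^{-[2S+o(1)]/h}$. Letting $\delta\to0$ in the upper bound proves Eq. (11) and completes the proof of Result 3. ∎

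## IV. Quantum transport properties

Reference [6] follows a single flipped spin under $H_s=\sum_jJ_j\,\mathbf S^j\cdot\mathbf S^{j+1}$, with $J_j=-\alpha_j/g$, and under its XX version. The fidelity $F(t)$ is the probability that a flip started at one end is found at the other.

In the one-flip sector $H_s$ is, up to a constant, the Laplacian of a path with bond weights $\alpha_j/(2g)$. The XX model keeps only the off-diagonal entries. Let $\delta\alpha=\max_j|\alpha_j-\alpha_j^{\rm LDA}|$. In either model the exact and LDA matrices differ in norm by at most $2\delta\alpha/g$. By Duhamel's formula the evolved states differ, up to a phase, by at most $2t\,\delta\alpha/g$.

The natural unit of time is $t_*=gN/\max_j\alpha_j^{\rm LDA}$, the time scale for crossing $N$ sites at the largest hopping rate. It is of order $g/N^2$. For the traps of Results 2 and 3, Eq. (8) gives

$$|F(t)-F^{\rm LDA}(t)|\le\frac{4t\,\delta\alpha}{g}\le C\,\frac{t}{t_*}\,\frac{\ln^2N}{N^{2/3}} .\tag{23}$$

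The same bound holds for the whole spin wave function, from any one-flip initial state. The accumulation of errors seen for $N\le6$ therefore cannot set in while $t\ll t_*N^{2/3}/\ln^2N$.

Our results also restrict which chains a trap can produce. The standard couplings for perfect XX transfer, $J_j\propto\sqrt{j(N-j)}$ [21], require $\alpha_2/\alpha_1\to\sqrt2$. In the traps of Results 2 and 3, $\alpha_j$ at fixed $j$ is asymptotically $j$ times the force at the edge of the cloud, so $\alpha_2/\alpha_1\to2$. No fixed smooth shape of this kind realizes those couplings at large $N$.

## V. Summary and discussion

The local exchange coefficients are the mean forces between neighbouring particles, and the LDA of Eq. (5) is their hydrostatic counterpart. The difference between the two is controlled by counting statistics. This gave the bound (7) for general traps and the correction (9) for smooth ones. The logarithm in Eq. (9) comes from fluctuations in the position of a bond with a given index. In a symmetric double well, the breakdown reported in Ref. [6] survives at large $N$ on at most one bond, once the density is evaluated at the points $\gamma_j$.

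Our results concern the spin chain at first order in $1/g$. We have not optimized the constants, so exact methods [7–9] remain preferable for a few particles. Equation (11) gives the exponent of the central coupling but not its prefactor. Finally, Eq. (7) is uninformative for an optical lattice with about one particle per well, where $q$ grows like $N$. The force balance (3) remains exact in that case.
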